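\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tm}{T_{\max}}
\newcommand{\bO}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\itt}{\int_{t_1}^{t_2}}

\begin{document}

\title{\large\bf Large-data solvability and a sharp threshold in a three-dimensional haptotactic system modeling oncolytic virotherapy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-flux problem for the doubly haptotactic virotherapy model
\[
\left\{
\begin{array}{l}
u_t=D_u\Delta u-\xi_u\nabla\cdot(u\nabla v)+\mu_u u(1-u)-\rho_u uz,\\
v_t=-(\alpha_u u+\alpha_w w)v+\mu_v v(1-v),\\
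w_t=D_w\Delta w-\xi_w\nabla\cdot(w\nabla v)-\delta_w w+\rho_w uz,\\
z_t=D_z\Delta z-\delta_z z-\rho_z uz+\beta w
\end{array}
\right.
\]
in a bounded smooth domain $\Omega\subset\mathbb R^3$. By a localized entropy method, we prove that classical solutions are global, with no size restriction on the data or the coefficients. If $\mu_v=0$ and $\rho_u>0$, they are also bounded, and their behavior is decided by $\mathcal R=\beta\rho_w/(\delta_w(\delta_z+\rho_z))$. They converge to $(1,0,0,0)$ exponentially if $\mathcal R<1$ and at the exact rate $1/t$ if $\mathcal R=1$, whereas the infection persists if $\mathcal R>1$. This removes all smallness assumptions from a theorem of Wang and Xu and replaces their condition on $\beta$ by the optimal one.
\end{abstract}

\section{Introduction}

Oncolytic virotherapy uses viruses that multiply inside cancer cells and destroy them. Its success depends on how the infection spreads through a tumor whose cells move within the extracellular matrix (ECM). To describe this process, Alzahrani, Eftimie and Trucu \cite{AET} proposed a model for uninfected cells $u$, ECM $v$, infected cells $w$ and virus particles $z$, which we consider in the form
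\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=D_u\Delta u-\xi_u\nabla\cdot(u\nabla v)+\mu_u u(1-u)-\rho_u uz,& x\in\Omega,\ t>0,\\
v_t=-(\alpha_u u+\alpha_w w)v+\mu_v v(1-v),& x\in\Omega,\ t>0,\\
w_t=D_w\Delta w-\xi_w\nabla\cdot(w\nabla v)-\delta_w w+\rho_w uz,& x\in\Omega,\ t>0,\\
z_t=D_z\Delta z-\delta_z z-\rho_z uz+\beta w,& x\in\Omega,\ t>0,
\end{array}
\right.
\end{equation}
where
\begin{equation}\label{par}
D_u,D_w,D_z,\xi_u,\xi_w,\alpha_u,\alpha_w,\mu_u,\delta_w,\delta_z,\beta>0,
\qquad \mu_v,\rho_u,\rho_w,\rho_z\ge0.
\end{equation}
Both cell populations climb ECM gradients and degrade the ECM on contact. The main analytical obstacles are that $v$ does not diffuse and that $w$ has no superlinear damping.

In two dimensions, Tao and Winkler \cite{TW1} proved global classical solvability of \eqref{sys}. Wang and Xu \cite{WX1} added boundedness and exponential stabilization for $\beta<1$, when $\mu_v=0$, $\delta_w=1$ and $\rho_u=\rho_w=\rho_z>0$. For planar variants with $\xi_w=0$, boundedness for $\beta<1$, blow-up in infinite time when $\rho_u=\mu_u=0$, and local stability are established in \cite{TW2}, \cite{TW3} and \cite{TW4}, respectively.

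In three dimensions, the results on classical solutions that we know of, for \eqref{sys} and its relatives, restrict either the coefficients or the data; see \cite{ZX,WX2} and the recent paper \cite{MK}. The closest one is that of Wang and Xu \cite{WX2} on the special case
\begin{equation}\label{special}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\mu u(1-u)-uz,\quad& v_t=-(u+w)v,\\
w_t=\Delta w-\nabla\cdot(w\nabla v)-w+uz,& z_t=D_z\Delta z-z-uz+\beta w.
\end{array}
\right.
\end{equation}
They obtain global existence, boundedness and exponential convergence to $(1,0,0,0)$, provided that $v_0,w_0,z_0$ are small in $L^\infty(\Omega)$ and
\begin{equation}\label{WXcond}
\beta\max\{1,\|u_0\|_{L^\infty(\Omega)}\}<1+\Big(1+\frac1{\min u_0}\Big)^{-1}.
\end{equation}
Condition \eqref{WXcond} forces $\beta<\frac32$. They also point out that global solvability of \eqref{sys} in three dimensions had not been settled. For a consumed signal that does diffuse, large-data regularity was recently proved by Shi, Wang and Yang \cite{SWY1,SWY2}. Their proof uses the heat kernel representation and the second-order dissipation of the signal, neither of which is available in \eqref{sys}.

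Our aim is to treat \eqref{sys} in three dimensions for arbitrary data. We impose
\begin{equation}\label{bc}
\left\{
\begin{array}{ll}
(D_u\nabla u-\xi_uu\nabla v)\cdot\nu=(D_w\nabla w-\xi_ww\nabla v)\cdot\nu=\nabla z\cdot\nu=0,& x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x),& x\in\Omega,
\end{array}
\right.
\end{equation}
and assume that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{data}
u_0,v_0,w_0,z_0\in C^{2+\vartheta}(\bO)\ \hbox{are nonnegative},\qquad u_0\not\equiv0,\quad w_0\not\equiv0.
\end{equation}

\begin{theorem}\label{T1}
Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary, and assume \eqref{par} and \eqref{data}. Then \eqref{sys}, \eqref{bc} has a global nonnegative classical solution, unique among solutions with components in
\[
C^0(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty))\cap L^\infty_{loc}([0,\infty);W^{1,\infty}(\Omega)).
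\]
\end{theorem}

\begin{theorem}\label{T2}
Assume in addition that $\mu_v=0$ and $\rho_u>0$. Then $u,w,z$ are bounded in $\Omega\times(0,\infty)$, and there are $c,C,\gamma>0$ such that
\[
u\ge c\ \hbox{ in }\Omega\times[2,\infty),\qquad \|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\gamma t}\ \hbox{ for }t>0.
\]
Moreover, let
\[
\mathcal R=\frac{\beta\rho_w}{\delta_w(\delta_z+\rho_z)},\qquad
\mathcal D(t)=\|u(\cdot,t)-1\|_{L^\infty(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}+\|z(\cdot,t)\|_{L^\infty(\Omega)}.
\]
The constants can be chosen so that, for all $t\ge2$:
\begin{itemize}
\item[(i)] if $\mathcal R<1$, then $\mathcal D(t)\le Ce^{-\gamma t}$;
\item[(ii)] if $\mathcal R=1$, then $c/t\le\mathcal D(t)\le C/t$;
\item[(iii)] if $\mathcal R>1$, then $w(\cdot,t)\ge c$ and $z(\cdot,t)\ge c$ in $\Omega$.
\end{itemize}
\end{theorem}

For \eqref{special} we have $\mathcal R=\beta/2$. Thus its solutions are global and bounded for all $\beta>0$ and all data satisfying \eqref{data}, and they converge to $(1,0,0,0)$ if and only if $\beta\le2$.

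Our approach is to localize the entropy inequality in space only, and to integrate it over a whole interval $(t_1,t_2)$. The lack of smoothing in $v$ is then harmless, because $\nabla v$ is controlled pointwise by its value at $t_1$ and by the time-integrated Fisher information $I(x)$ of the cells (Lemma \ref{Lpoint}). The function $I$ behaves like the energy density of an elliptic system. It has Morrey decay wherever either $v(\cdot,t_1)$ is small, or the accumulated degradation $W=\itt(\alpha_uu+\alpha_ww)\,dt$ and $I$ are small in a scaled mean (Lemma \ref{LMorrey}). A Harnack-type estimate for $W$ (Lemma \ref{LW}) shows that, near a finite maximal existence time, one of these alternatives holds around every point. This gives a subcritical bound for $\nabla v$ and hence global existence. In Section 5, a lower bound for $u$ makes the first alternative available for all large times, and the threshold is then read off from a scalar differential inequality.

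Several ingredients come from earlier work. The cancellation in the entropy inequality is that of Corrias, Perthame and Zaag \cite{CPZ}, used for \eqref{sys} in \cite{TW1}. Combining a local entropy estimate with a distinction between points of zero and of positive terminal signal is the strategy of \cite{SWY1,SWY2}. Testing with a truncated Green function is a form of hole filling \cite{Wid}. Lemmas \ref{Lmax} and \ref{LHarnack} adapt arguments of Nash and Moser \cite{Nash,Mos}, and the first part of Lemma \ref{Lgrad} follows \cite[Section 4]{WX2}.

\section{Preliminaries}

We write $u_1=u$, $u_2=w$, and label $D_i,\xi_i,\alpha_i$ accordingly. Set
\[
h=\alpha_1u_1+\alpha_2u_2,\qquad f_1=\mu_uu(1-u)-\rho_uuz,\qquad f_2=-\delta_ww+\rho_wuz.
\]
With $\chi_i=\xi_i/D_i$ and $m_i=e^{\chi_iv}$, the usual substitution $a_i=u_i/m_i$ (see \cite{FFH}) gives
\begin{equation}\label{aeq}
m_i\partial_ta_i=D_i\nabla\cdot(m_i\nabla a_i)+f_i-\chi_iu_iv_t,\qquad \partial_\nu a_i|_{\partial\Omega}=0.
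\end{equation}
Equivalently,
\begin{equation}\label{aeq2}
\partial_ta_i=D_i\Delta a_i+\xi_i\nabla v\cdot\nabla a_i+G_i(a_1,a_2,v,z)
\end{equation}
with smooth functions $G_i$.

We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and recall some classical facts. For $1\le p\le q\le\infty$ and $k=\frac32(\frac1p-\frac1q)$, the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}\|_{L^p\to L^q}\le C(1+t^{-k}),\qquad
\|\nabla e^{t\Delta}\|_{L^p\to L^q}+\|e^{t\Delta}\nabla\cdot\|_{L^p\to L^q}\le C(1+t^{-\frac12-k}).
\end{equation}
The Neumann Green function $\Gamma$ of $-\Delta+1$ with pole $y\in\bO$ satisfies, uniformly in $y$,
\begin{equation}\label{green}
c|x-y|^{-1}\le\Gamma(x)\le C|x-y|^{-1},\qquad |\nabla\Gamma(x)|\le C|x-y|^{-2}.
\end{equation}
Both statements follow from the Gaussian bounds for the Neumann heat kernel and its gradient; see \cite{Win}, \cite{CK} and \cite[Lemma 2.2]{SWY2}.

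For $y\in\bO$ let $\Omega_r=\Omega_r(y)=\Omega\cap B_r(y)$, and let $\av{\varphi}_r$ be the mean of $\varphi$ over $\Omega_r$. Fix $r_0\in(0,1]$ so small that, for $r\le r_0$, each $\Omega_r(y)$ is star-shaped with respect to a ball of radius comparable to $r$. Then $|\Omega_r|\ge cr^3$, and the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\av{|\varphi-\av{\varphi}_r|^6}_r^{1/3}\le Cr^2\av{|\nabla\varphi|^2}_r
\end{equation}
holds uniformly in $y$ and $r$. All radii below are at most $r_0$. We use the cutoff
\[
\eta_r(x)=\min\{1,2(1-|x-y|/r)_+\}.
\]

\begin{lemma}\label{Lloc}
There are $\Tm\in(0,\infty]$ and a unique maximal classical solution on $[0,\Tm)$ with the regularity described in Theorem \ref{T1}. It satisfies $u,w>0$ in $\bO\times(0,\Tm)$, $z\ge0$ and $0\le v\le V:=\max\{1,\|v_0\|_\infty\}$. If $\Tm<\infty$, then $(a_1,a_2,v,z)(\cdot,t)$ is unbounded in $W^{1,\infty}(\Omega)^4$ as $t\nearrow\Tm$.
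\end{lemma}

\begin{proof}
This is the standard construction; compare \cite[Lemma 2.1]{WX2}. By \eqref{heat} and the boundedness of $e^{t\Delta}$ on $W^{1,\infty}(\Omega)$, the Duhamel formulas for \eqref{aeq2} and for $z$, together with the integrated $v$-equation, define a contraction on a ball of $(C^0(\bO\times[0,T])\cap L^\infty(0,T;W^{1,\infty}(\Omega)))^4$. Here $T$ depends only on the $W^{1,\infty}$ norms of the data, which gives the extensibility criterion.

Near $t=0$, semigroup smoothing gives $\|a_i\|_{C^{1+\vartheta}}\le Ct^{-\vartheta/2}$, so $v$ is bounded in $C^{1+\vartheta}(\bO)$. Schauder estimates then give classical regularity of $a_i$ and $z$, with $\|a_i\|_{C^{2+\vartheta}}\le Ct^{-(1+\vartheta)/2}$. Hence $v$ stays in $C^{2+\vartheta}(\bO)$. The sign properties and $v\le V$ follow from comparison and the strong maximum principle, the $(w,z)$-system being cooperative.
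\end{proof}

From now on we assume that one of the following holds:
\[
\hbox{(I)}\quad \Tm<\infty;\qquad\qquad \hbox{(II)}\quad \Tm=\infty,\ \ \mu_v=0,\ \ \rho_u>0.
\]
Positive constants $c,C$ may depend on $\Omega$, the coefficients, the data and, in case (I), on $\Tm$. Constants $c_1,c_2,\dots$ are numbered within each proof.

\begin{lemma}\label{Lbasic}
For all $t\in(0,\Tm)$,
\begin{equation}\label{basic}
\|u(t)\|_1+\|w(t)\|_1+\|z(t)\|_{5/2}\le C,\qquad \int_0^t\io u^2\le C(1+t).
\end{equation}
In case (II) there are $b_1,b_2>0$ such that $\mathcal N=\io(u+b_1w+b_2z)$ satisfies
\begin{equation}\label{mass}
\mathcal N'\le\mu_u\io u(1-u)-c\io(w+z).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $u$ follow from $\frac d{dt}\io u\le\mu_u\io u(1-u)$. Since $z_t\le D_z\Delta z-\delta_zz+\beta w$, estimate \eqref{heat} with $k=\frac9{10}$ gives $\|z(t)\|_{5/2}\le C+C\sup_{s\le t}\|w(s)\|_1$. In case (I) we conclude by $\frac d{dt}\io w\le\rho_w\|u\|_2\|z\|_2$ and Gronwall's lemma. In case (II), the choice $b_1=\rho_u/(1+\rho_w)$, $b_2=b_1\delta_w/(2\beta)$ gives \eqref{mass}, and hence $\mathcal N'\le C-c\mathcal N$.
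\end{proof}

The weights in \eqref{aeq} satisfy
\begin{equation}\label{weight}
1\le m_i\le C,\qquad \partial_tm_i\le C.
\end{equation}
This one-sided bound suffices for a local maximum principle. Differential inequalities for Lipschitz functions are understood weakly: they are tested with nonnegative Lipschitz functions on $\bO$, with no boundary term.

\begin{lemma}\label{Lmax}
Let $K\ge1$, $y\in\bO$, and let $J\subset(0,\Tm)$ be a compact interval with $r^2/K\le|J|\le r^2$. Suppose that $g\ge0$ is Lipschitz on $\bO\times J$ and
\[
m_ig_t\le D_i\nabla\cdot(m_i\nabla g)+q(1+g),\qquad \sup_Jr^{1/2}\|q\|_{L^2(\Omega_r)}\le K.
\]
Then $g(y,t)\le C(K)(1+\sup_J\av{g}_r)$ for $t$ in the second half of $J$.
\end{lemma}

\begin{proof}
Rescale parabolically to $r=1$; this preserves \eqref{SP} and \eqref{weight}. Let $\psi$ be a cutoff vanishing outside $B_1(y)$ and at the initial time of $J$. For $p\ge2$ put $\varphi=\psi(1+g)^{p/2}$. Testing with $p\psi^2(1+g)^{p-1}$ and using \eqref{weight}, we get
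\[
\frac d{dt}\int m_i\varphi^2+c\int|\nabla\varphi|^2\le C\int(\psi^2+|\nabla\psi|^2+\psi|\psi_t|)(1+g)^p+p\int q\varphi^2.
\]
The last term is at most $CKp\|\varphi\|_{H^1}^{3/2}\|\varphi\|_{L^2}^{1/2}\le\frac c2\int|\nabla\varphi|^2+C(K)p^4\int\varphi^2$. The parabolic Sobolev inequality therefore gives
\[
\Big(\iint\varphi^{10/3}\Big)^{3/5}\le C(K)p^4\iint(\psi^2+|\nabla\psi|^2+\psi|\psi_t|)(1+g)^p.
\]
Iterating with $p=2(5/3)^j$ as in \cite{Mos}, we obtain $\sup_{Q'}(1+g)\le C(K)d^{-5/2}\|1+g\|_{L^2(Q)}$ for nested cylinders $Q'\subset Q\subset\Omega_1\times J$ with the same top and parabolic gap $d$. By Young's inequality,
\[
\sup_{Q'}(1+g)\le\tfrac12\sup_Q(1+g)+C(K)d^{-5}\|1+g\|_{L^1(Q)}.
\]
Iteration over increasing cylinders removes the first term on the right.
\end{proof}

\section{A priori estimates for solutions}

Let $0<t_1<t_2<\Tm$ satisfy $\mu_v(t_2-t_1)\le\tau_*$, where $\tau_*\in(0,1]$ will be fixed in Lemma \ref{Lent}. Define
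\[
W(x)=\itt h\,dt,\qquad I(x)=\sum_{i=1}^2\itt|\nabla\sqrt{u_i}|^2dt,\qquad \kappa(x)=v(x,t_1)\min\{1,W(x)\},
\]
and $L=\|\nabla v(t_1)\|_\infty$. The two scale-invariant quantities that we follow are
\[
A(r)=A(y,r)=\av{W}_r,\qquad E(r)=E(y,r)=\frac1r\int_{\Omega_r(y)}I.
\]
It is essential that $c$ and $C$ do not depend on $y,r,t_1,t_2$. The letter $M$ denotes constants of the form $C(t_1)(1+t_2)$, again independent of $y$ and $r$.

We first collect what the ODE for $v$ yields at a fixed point $x$.

\begin{lemma}\label{Lpoint}
In $\bO$ we have $|\nabla\sqrt W|^2\le CI$ and
\begin{align}
|\nabla v(\cdot,t_2)|^2&\le CL^2+Cv(\cdot,t_2)I,\label{p1}\\
\itt h|\nabla v|^2dt&\le C\kappa^2I+CL^2W,\label{p2}\\
\itt\nabla v\cdot\nabla h\,dt&\le C\tau_*I+CL\sqrt{WI},\label{p3}
\end{align}
with $C$ independent of $\tau_*$.
\end{lemma}

\begin{proof}
Fix $x$ and put $S(t)=\int_{t_1}^th$. By the Cauchy--Schwarz inequality,
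\begin{equation}\label{CS}
\int_{t_1}^t|\nabla h|\le C\sqrt{S(t)I},
\end{equation}
which gives the first claim. Since $\nabla v_t=(\mu_v(1-2v)-h)\nabla v-v\nabla h$, we have $\nabla v=B+vP$, where
\[
B_t=(\mu_v(1-2v)-h)B,\quad B(t_1)=\nabla v(t_1),\qquad P_t=-\nabla h-\mu_vvP,\quad P(t_1)=0.
\]
As $\mu_v(t_2-t_1)\le1$, it follows that
\[
|B|\le3L,\qquad v\le3v(t_1)e^{-S},\qquad |P|^2\le CSI.
\]
In particular $v|P|^2\le CI$, which proves \eqref{p1}. Next,
\[
\itt hv^2|P|^2dt\le Cv(t_1)^2I\int_0^Wse^{-2s}ds\le C\kappa^2I,
\]
which proves \eqref{p2}. Finally,
\[
\partial_t\big(\tfrac12v|P|^2\big)=-vP\cdot\nabla h+\tfrac12\big(\mu_v(1-3v)-h\big)v|P|^2.
\]
Since $P(t_1)=0$, integration gives $\itt vP\cdot\nabla h\le\frac{\mu_v}2\itt v|P|^2\le C\tau_*I$. The contribution of $B$ to \eqref{p3} is estimated by \eqref{CS}.
\end{proof}

Given a Lipschitz function $\zeta\ge0$ on $\bO$ with $\zeta\not\equiv0$, introduce the probability measure $d\pi=\zeta\,dx/\io\zeta$ and
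\[
\bar u_i(t)=\io u_i\,d\pi,\qquad \ell_i=\log\frac{u_i}{\bar u_i},\qquad \Phi_i=u_i\ell_i-u_i+\bar u_i\ge0.
\]
Note that $\nabla\Phi_i=\ell_i\nabla u_i$.

\begin{lemma}\label{Lent}
If $\tau_*$ is fixed small enough, then for every such $\zeta$ and $p\in\{\frac52,12\}$,
\begin{equation}\label{ent}
c\io\zeta I\le-\sum_i\frac{\alpha_iD_i}{\xi_i}\itt\!\io\nabla\zeta\cdot\nabla\Phi_i+\sum_i\alpha_i\itt\!\io u_i|\ell_i||\nabla v||\nabla\zeta|+C(t_1)\|\zeta\|_\infty R_p,
\end{equation}
where, with $U=\{\zeta>0\}$,
\[
R_p=|U|+\int_UW+|U|^{\frac12-\frac1p}\itt\|u\|_2\|1+z\|_p\,dt.
\]
\end{lemma}

\begin{proof}
Let $H_i=\io\zeta u_i\ell_i$. Jensen's inequality gives $H_i\ge0$. Since $u_i(\cdot,t_1)$ lies between two positive constants, $H_i(t_1)\le C(t_1)\|\zeta\|_\infty|U|$. The definition of $\bar u_i$ implies $H_i'=\io\zeta\ell_i\partial_tu_i$, so that
\begin{equation}\label{Hid}
H_i'+4D_i\io\zeta|\nabla\sqrt{u_i}|^2=-D_i\io\nabla\zeta\cdot\nabla\Phi_i+\xi_i\io\nabla v\cdot(\zeta\nabla u_i+u_i\ell_i\nabla\zeta)+\io\zeta f_i\ell_i.
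\end{equation}

To treat the reaction terms, observe that
\[
\int w\ell_2\,d\pi\ge0,\qquad \int u^2\ell_1\,d\pi\ge\bar u_1\int u\ell_1\,d\pi\ge0,\qquad -u\ell_1\le\bar u_1.
\]
Moreover, $\int e^{\ell_i}d\pi=1$, so $(\ell_i)_+$ is bounded in $L^q(\pi)$, for each $q<\infty$, by a constant depending only on $q$. H\"older's inequality now gives $\int f_i\ell_i\,d\pi\le C\|u\|_{L^2(\pi)}\|1+z\|_{L^p(\pi)}$, and therefore
\[
\io\zeta f_i\ell_i\le C\|\zeta\|_\infty|U|^{\frac12-\frac1p}\|u\|_2\|1+z\|_p.
\]

Multiply \eqref{Hid} by $\alpha_i/\xi_i$, sum over $i$ and integrate in time. The only term not yet accounted for is $\io\zeta\itt\nabla v\cdot\nabla h$. By \eqref{p3} it is at most $C\tau_*\io\zeta I+C\tau_*^{-1}L^2\io\zeta W$. For small $\tau_*$, the first part is absorbed on the left.
\end{proof}

\begin{lemma}\label{Lglobal}
We have
\begin{equation}\label{glob}
\io I\le M,\qquad \int_{\Omega_r}W\le Mr^2,\qquad \itt\|u\|_2\|1+z\|_{12}\,dt\le M.
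\end{equation}
In particular, $R_{12}\le Mr^{5/4}$ if $\zeta$ vanishes outside $B_r(y)$.
\end{lemma}

\begin{proof}
The first bound is \eqref{ent} with $\zeta\equiv1$ and $p=\frac52$, combined with \eqref{basic}. Sobolev's inequality for $\sqrt{u_i}$ then gives $\itt\|u_i\|_3\,dt\le M$, which implies the second bound. It also gives $\itt\|w\|_{3/2}^2\le\itt\|w\|_1\|w\|_3\le M$. By \eqref{heat},
\[
\|z(t)\|_{12}\le C(t_1)+C\int_{t_1}^t\big(1+(t-s)^{-7/8}\big)e^{-\delta_z(t-s)}\|w(s)\|_{3/2}\,ds.
\]
Young's convolution inequality yields $\itt\|z\|_{12}^2\le M$, and the third bound follows from \eqref{basic}.
\end{proof}

We now choose $\zeta$ so as to obtain a Caccioppoli inequality and a decay estimate.

\begin{lemma}\label{Lstep}
There is a constant $M_1$, of the same form as $M$, with the following properties.
\begin{itemize}
\item[(i)] For each $\delta\in(0,1)$, we have $E(r/2)\le\delta E(r)+C(\delta)A(r)+M_1r^{1/4}$.
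\item[(ii)] There are $\theta\in(0,\frac12]$ and $\varepsilon_0>0$, independent of $y,r,t_1,t_2$, such that if $\av{\kappa}_r\le\varepsilon_0$, then $E(r')\le\frac12E(r)+M_1r^{1/4}$ for some $r'\in[\theta r,r/2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=2^{-n}$ with $n\ge1$, and put
\[
\eta=\eta_r,\qquad \Gamma_\theta=\min\{\Gamma,(\theta r)^{-1}\},\qquad \zeta=\eta^4\Gamma_\theta.
\]
We write $\av{\cdot}$ and $E$ for $\av{\cdot}_r$ and $E(r)$. All dependence on $\theta$ will be displayed. By \eqref{green},
\begin{equation}\label{zeta}
\zeta\ge\frac{c\eta^4}r,\qquad \frac cr\le\av{\zeta}\le\av{\zeta^2}^{1/2}\le\frac Cr,\qquad |\nabla\zeta|\le\frac{C\eta^3}{\theta^2r^2},\qquad \io\zeta I\ge c\sum_{j=1}^nE(2^{-j}r).
\end{equation}
For the last inequality, note that on $\Omega_{r/2}$ we have $\sum_{j=1}^n2^jr^{-1}\mathbf 1_{\Omega_{2^{-j}r}}\le2\min\{|x-y|^{-1},(\theta r)^{-1}\}$.

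\emph{Step 1: the logarithmic terms.} Let $F_i=\sqrt{u_i}-\sqrt{\bar u_i}$. The triangle inequality in $L^2(\pi)$ and \eqref{zeta} give
\[
|\sqrt{\bar u_i}-\av{\sqrt{u_i}}|\le\|\sqrt{u_i}-\av{\sqrt{u_i}}\|_{L^2(\pi)}\le C\av{|\sqrt{u_i}-\av{\sqrt{u_i}}|^4}^{1/4}.
\]
Hence, by \eqref{SP} and \eqref{zeta}, at each time
\begin{equation}\label{F}
\av{F_i^4}^{1/2}\le Cr^2\av{|\nabla\sqrt{u_i}|^2},\qquad \av{\eta^4F_i^2}\le\av{\eta^4(u_i+\bar u_i)}\le C\bar u_i.
\end{equation}
Define the functions of $x$
\[
\Psi=\sum_i\itt F_i^2dt,\qquad \Theta=\sum_i\itt\frac{\eta^2|F_i|^3}{\sqrt{\bar u_i}}dt,\qquad \Lambda=\Psi+\sum_i\itt\eta^2u_i\ell_i^2dt.
\]
By \eqref{F} and the Cauchy--Schwarz inequality, $\av{\Psi}+\av{\Theta}\le CE$. Since $|\nabla\sqrt\Psi|^2\le I$, an application of \eqref{SP} to $\sqrt\Psi$ improves this to
\begin{equation}\label{PsiTheta}
\av{\Psi^2}^{1/2}+\av{\Theta}\le CE.
\end{equation}
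For $s>0$ we have the elementary inequalities
\[
s\log^2s\le C(\sqrt s-1)^2\big(1+|\sqrt s-1|^{1/2}\big),\qquad s\log s-s+1\le C\big((\sqrt s-1)^2+s\log^2s\big).
\]
With $s=u_i/\bar u_i$, these and Young's inequality show that, for every $\sigma\in(0,1]$,
\begin{equation}\label{Lambda}
\Lambda\le C\sigma^{-1}\Psi+\sigma\Theta,\qquad \av{\Lambda}\le CE,\qquad \itt\eta^2\Phi_i\,dt\le C\Lambda.
\end{equation}

\emph{Step 2: the flux terms.} As a minimum of two supersolutions, $\Gamma_\theta$ satisfies $\io(\nabla\Gamma_\theta\cdot\nabla\varphi+\Gamma_\theta\varphi)\ge0$ for all Lipschitz $\varphi\ge0$. Taking $\varphi=\eta^4\Phi_i$, we find
\[
-\io\nabla\zeta\cdot\nabla\Phi_i\le\io\Gamma_\theta\eta^4\Phi_i+\io\Phi_i\nabla\Gamma_\theta\cdot\nabla\eta^4-\io\Gamma_\theta\ell_i\nabla u_i\cdot\nabla\eta^4.
\]
By \eqref{Lambda} and \eqref{glob}, the time integral of the first term on the right is at most $C\theta^{-1}r^2E\le\theta^{-1}Mr$. On the support of $\nabla\eta$ we have $\Gamma_\theta\le C/r$ and $|\nabla\Gamma_\theta|\le C/r^2$, independently of $\theta$. Thus
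\[
-\itt\!\io\nabla\zeta\cdot\nabla\Phi_i\le C\av{\Lambda}+C(E\av{\Lambda})^{1/2}+\theta^{-1}Mr.
\]
For the haptotactic flux, we apply the Cauchy--Schwarz inequality in time, then \eqref{p2} and \eqref{glob}:
\begin{align*}
\itt\!\io u_i|\ell_i||\nabla v||\nabla\zeta|&\le\frac C{\theta^2r^2}\int_{\Omega_r}\sqrt\Lambda\,\big(\kappa\sqrt I+L\sqrt W\big)\\
&\le C\theta^{-2}(E\av{\kappa^2\Lambda})^{1/2}+\av{\Lambda}+\theta^{-4}Mr.
\end{align*}
Since $\|\zeta\|_\infty R_{12}\le\theta^{-1}Mr^{1/4}$, we conclude from \eqref{ent} and \eqref{zeta} that
\begin{equation}\label{master}
\sum_{j=1}^nE(2^{-j}r)\le C\av{\Lambda}+C(E\av{\Lambda})^{1/2}+C\theta^{-2}(E\av{\kappa^2\Lambda})^{1/2}+\theta^{-4}Mr^{1/4}.
\end{equation}

\emph{Step 3: conclusion.} For (i), take $n=1$. Then $\zeta\le2/r$, so $\bar u_i\le C\av{u_i}$ and $\av{\Psi}\le CA(r)$. Hence $\av{\Lambda}\le C\sigma^{-1}A(r)+C\sigma E$. As $\kappa\le V$, the claim follows from \eqref{master} by taking $\sigma$ small and using Young's inequality.

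For (ii), we use \eqref{PsiTheta} and \eqref{Lambda} to get
\[
\av{\kappa^2\Lambda}\le C\big(\sigma^{-1}\av{\kappa^4}^{1/2}+\sigma\big)E\le C\big(\sigma^{-1}\varepsilon_0^{1/2}+\sigma\big)E.
\]
Given $n$, we can choose $\sigma$ and then $\varepsilon_0$ so that this is at most $\theta^4E$. Then \eqref{master} becomes
\[
\sum_{j=1}^nE(2^{-j}r)\le c_1E+\theta^{-4}Mr^{1/4},
\]
with $c_1$ independent of $n$. Fix $n\ge2c_1$ and take the smallest summand.
\end{proof}

\begin{lemma}\label{LMorrey}
There are $\lambda\in(0,1)$ and $\varepsilon_1\in(0,1)$, independent of $y,r,t_1,t_2$, with the following property. Suppose that either
\[
\hbox{\rm(a)}\ \ v(\cdot,t_1)\le\varepsilon_0\ \hbox{in }\Omega_r(y)\qquad\hbox{or}\qquad
\hbox{\rm(b)}\ \ A(y,r)+E(y,r)+M_1r^{1/4}\le\varepsilon_1.
\]
Then
\[
E(y,s)\le C\big(E(y,r)+M_1r^{1/4}\big)(s/r)^\lambda\qquad\hbox{for all }s\in(0,r].
\]
\end{lemma}

\begin{proof}
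Put $X=E(r)+M_1r^{1/4}$ and $s_0=r$. We construct radii $s_{k+1}\in[\theta s_k,s_k/2]$ such that
\begin{equation}\label{ind}
E(s_k)\le3\cdot2^{-k/4}X.
\end{equation}
Since $\frac32+1\le3\cdot2^{-1/4}$, Lemma \ref{Lstep}(ii) provides $s_{k+1}$ as soon as $\av{\kappa}_{s_k}\le\varepsilon_0$. In case (a) this is automatic. In case (b), the bound $|\nabla\sqrt W|^2\le CI$ and \eqref{SP} give, for $j<k$,
\[
A(s_{j+1})^{1/2}\le\av{\sqrt W}_{s_j}+\av{|\sqrt W-\av{\sqrt W}_{s_j}|^2}_{s_{j+1}}^{1/2}\le A(s_j)^{1/2}+CE(s_j)^{1/2}.
\]
Summing and using \eqref{ind}, we get $\av{\kappa}_{s_k}\le VA(s_k)\le C\varepsilon_1$, with $C$ independent of $k$. For small $\varepsilon_1$ the induction therefore continues.

If $s\in[s_{k+1},s_k]$, then $E(s)\le\theta^{-1}E(s_k)$ and $s/r\ge\theta^{k+1}$. The claim follows with $\lambda$ defined by $\theta^\lambda=2^{-1/4}$.
\end{proof}

\section{Global solvability}

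To verify alternative (b) where the ECM survives, we must pass from the value of $W$ at a single point to its averages. We begin with a weak Harnack inequality that needs no bound on $\nabla v$.

\begin{lemma}\label{LHarnack}
For every $\sigma\in(0,1)$ there is $c(\sigma)>0$ with the following property. Let $k>0$, and let $J\subset(0,\Tm)$ be a compact interval with $\sigma r^2\le|J|\le r^2$. Suppose that
\[
|\{x\in\Omega_{r/2}(y):u_i(x,t)\ge k\}|\ge\sigma r^3
\]
for all $t$ in a set $J'\subset J$ with $|J'|\ge\frac34|J|$. Then $u_i(y,t)\ge c(\sigma)\min\{k,r^{-2}\}$ in the last quarter of $J$.
\end{lemma}

\begin{proof}
We may assume $k\le r^{-2}$. Constants in this proof may depend on $\sigma$. Let $g=\big(\log(ke^{-\chi_iV}/a_i)\big)_+$, which vanishes where $u_i\ge k$. We have $f_i-\chi_iu_iv_t\ge-C(1+z+u_i)u_i$, and $u_i\le r^{-2}$ where $g>0$. Hence \eqref{aeq} and Kato's inequality give
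\begin{equation}\label{geq}
m_ig_t\le D_i\nabla\cdot(m_i\nabla g)-D_im_i|\nabla g|^2+C(r^{-2}+z).
\end{equation}
Put $G=r^{-3}\io m_i\eta_r^2g$. Testing \eqref{geq} with $\eta_r^2$ and using \eqref{weight} and \eqref{basic}, we obtain
\[
r^2G'\le C(1+G)-\frac cr\io\eta_r^2|\nabla g|^2.
\]
For $t\in J'$, the function $g$ vanishes on a fixed fraction of each $\Omega_s$ with $r/2\le s\le r$. Thus $\int_{\Omega_s}g^2\le Cr^2\int_{\Omega_s}|\nabla g|^2$ by \eqref{SP}. Since $\eta_r^2$ is an average of the indicator functions of these sets, $\io\eta_r^2g^2\le Cr^2\io\eta_r^2|\nabla g|^2$. Consequently
\[
r^2G'\le C(1+G)-cG^2\mathbf 1_{J'}.
\]
The function $Z=(1+G)^{-1}$ then satisfies $r^2Z'\ge-CZ+c\mathbf 1_{J'}$. The first half of $J$ meets $J'$ in measure at least $\sigma r^2/4$, so $Z\ge c$, that is $G\le C$, throughout the second half. By Lemma \ref{Lmax}, applied to \eqref{geq} with radius $r/2$ on subintervals of this half of length $|J|/4$, we have $g(y,t)\le C$ in the last quarter of $J$.
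\end{proof}

\begin{lemma}\label{LW}
For all $\delta,\varepsilon\in(0,1)$ there is $\gamma(\delta,\varepsilon)>0$, independent of $y,r,t_1,t_2$, such that if $W(y)<\gamma(\delta,\varepsilon)$ and $r^2\le t_2-t_1$, then
\begin{equation}\label{Wineq}
A(r/4)\le\delta\big(A(r)+E(r)\big)+\varepsilon+Mr^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $i\in\{1,2\}$ so that the local mass $N(t)=r^{-3}\io\eta_{r/2}^2u_i$ satisfies $\itt N\ge cA(r/4)$. Define
\[
d(t)=r^{-3}\int_{\Omega_r}\big(u_i+r^2|\nabla\sqrt{u_i}|^2\big)+r^2|N'(t)|.
\]
Since $f_i\le Cu(1+z)$, the equation for $u_i$ and Young's inequality give
\[
r^2N'\le\frac C{r^3}\int_{\Omega_r}u_i+\frac Cr\int_{\Omega_r}\big(|\nabla\sqrt{u_i}|^2+u_i|\nabla v|^2+u(1+z)\big).
\]
As $N\ge0$, we have $\itt|N'|\le N(t_1)+2\itt(N')_+$. Hence \eqref{p2} and \eqref{glob} yield
\[
\itt d\le C\big(A(r)+E(r)+M_2r^{1/4}\big)
\]
for some $M_2$ of the same form as $M$. Suppose that \eqref{Wineq} fails with $M=M_2$. Then, for some $K=K(\delta)\ge1$,
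\begin{equation}\label{dN}
\itt d\le K\itt N,\qquad \itt N\ge c\varepsilon.
\end{equation}
We show that this forces a lower bound for $W(y)$.

Divide $[t_1,t_2]$ into intervals $J$ of equal length $\tau r^2$, with $\frac1{8K}\le\tau\le\frac1{4K}$. Call $J$ good if $\int_Jd\le2K\int_JN$. By \eqref{dN}, the good intervals carry at least half of $\itt N$. Let $J$ be good, and let $N_J$ be the mean of $N$ over $J$. Then
\[
\int_J|N'|\le2K\tau N_J\le\tfrac12N_J,
\]
so $N\ge\frac12N_J$ on $J$. By Chebyshev's inequality, $d\le8KN_J$ on a set $J'\subset J$ with $|J'|\ge\frac34|J|$. For $t\in J'$ we therefore have, using \eqref{SP} and $|\Omega_{r/2}|\le r^3$,
\[
\av{u_i^3}_r^{1/3}\le CKN_J,\qquad r^{-3}\int_{\Omega_{r/2}\cap\{u_i\ge N_J/4\}}u_i\ge\tfrac14N_J.
\]
H\"older's inequality gives $|\Omega_{r/2}\cap\{u_i\ge N_J/4\}|\ge cK^{-3/2}r^3$. Thus Lemma \ref{LHarnack} applies, and
\[
\int_Ju_i(y,t)\,dt\ge c(K)\min\Big\{\int_JN,\,1\Big\}.
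\]
Summing over the good intervals, we obtain $W(y)\ge c(K)\min\{c\varepsilon,1\}$. We take this number as $\gamma(\delta,\varepsilon)$.
\end{proof}

We can now derive the decisive estimate for $\nabla v$.

\begin{lemma}\label{Lv}
If $\Tm<\infty$, then there is $C>0$ such that
\begin{equation}\label{vMorrey}
\int_{\Omega_s(y)}|\nabla v(\cdot,t)|^2\le Cs^{1+\lambda}\qquad\hbox{for all }y\in\bO,\ s\le r_0,\ t\in(0,\Tm).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\bO$. We claim that there are $t_1$ with $\mu_v(\Tm-t_1)\le\tau_*$ and a fixed radius such that (a) or (b) of Lemma \ref{LMorrey} holds for all $y$ near $x_0$ and all $t_2$ near $\Tm$.

If $\int_0^{\Tm}h(x_0,t)\,dt=\infty$, then $v(x_0,t)\to0$ as $t\nearrow\Tm$. We choose $t_1$ with $v(x_0,t_1)<\varepsilon_0$, and (a) follows from the continuity of $v(\cdot,t_1)$.

Suppose instead that $\int_0^{\Tm}h(x_0,t)\,dt<\infty$, and write $X(y,r)=A(y,r)+E(y,r)$. We have $E(r/4)\le4E(r)$ and $A(r/8)\le CA(r/4)$. So Lemma \ref{Lstep}(i), at radius $r/4$ and with $\delta=\frac1{16}$, gives
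\[
X(x_0,r/8)\le\tfrac14X(x_0,r)+c_1A(x_0,r/4)+M_1r^{1/4}.
\]
Also $X(y,r/2)\le c_2X(x_0,r)$ for $|y-x_0|<r/2$. The constants $c_1,c_2\ge1$ do not depend on $t_1$. We may therefore set $\delta=1/(4c_1)$ and $\varepsilon=\varepsilon_1/(6c_1c_2)$ first, and then choose $t_1$ so close to $\Tm$ that $\int_{t_1}^{\Tm}h(x_0,t)\,dt<\gamma(\delta,\varepsilon)$. For $t_2\ge\frac12(t_1+\Tm)$, Lemma \ref{LW} now gives
\[
X(x_0,r/8)\le\tfrac12X(x_0,r)+c_1\varepsilon+Mr^{1/4}\qquad\hbox{for }r\le r_1:=\min\Big\{r_0,\sqrt{(\Tm-t_1)/2}\Big\}.
\]
Both $M$ and, by \eqref{glob}, $X(x_0,r_1)$ are bounded uniformly in $t_2$. Iteration thus produces arbitrarily small radii $r$, independent of $t_2$, with $X(x_0,r)\le3c_1\varepsilon$. Take one for which also $M_1r^{1/4}\le\varepsilon_1/2$. Then (b) holds at radius $r/2$ whenever $|y-x_0|<r/2$. This proves the claim.

Lemma \ref{LMorrey}, \eqref{glob} and \eqref{p1} now give \eqref{vMorrey} for $y$ near $x_0$, $t=t_2$ near $\Tm$ and small $s$. For the remaining $s$, \eqref{glob} and \eqref{p1} suffice. Since $\bO$ is compact and $\nabla v$ is bounded on compact subintervals of $[0,\Tm)$, the lemma follows.
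\end{proof}

The next two lemmas hold in both cases (I) and (II).

\begin{lemma}\label{Lbdd}
If \eqref{vMorrey} holds, then $u,w,z$ are bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1(\bO)$ and $s_k=2^{-k}s$. Telescoping the means over $\Omega_{s_k}(x)$ and using \eqref{SP}, we get
\[
|\varphi(x)|\le C\Big(s^{-3}\int_{\Omega_s(x)}\varphi^2\Big)^{1/2}+C\sum_{k\ge0}\Big(s_k^{-1}\int_{\Omega_{s_k}(x)}|\nabla\varphi|^2\Big)^{1/2}.
\]
By Fubini's theorem and \eqref{vMorrey}, the $k$th summand has norm at most $Cs_k^{\lambda/2}\|\nabla\varphi\|_2$ in $L^2(|\nabla v|^2dx)$. Hence
\[
\io|\nabla v|^2\varphi^2\le Cs^\lambda\|\nabla\varphi\|_2^2+Cs^{\lambda-2}\|\varphi\|_2^2.
\]
We also have $\io z\varphi^2\le C\|\varphi\|_4^2$ by \eqref{basic}. Choosing $s$ small and interpolating, we obtain for every $\delta>0$
\begin{equation}\label{form}
\io(1+z+|\nabla v|^2)\varphi^2\le\delta\|\nabla\varphi\|_2^2+C(\delta)\|\varphi\|_1^2.
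\end{equation}
Testing the cell equations with $u$ and $w$ gives
\[
\frac d{dt}\io(u^2+w^2)+\io(u^2+w^2)+c\io(|\nabla u|^2+|\nabla w|^2)\le C\io(1+z+|\nabla v|^2)(u^2+w^2).
\]
By \eqref{form} and \eqref{basic}, $\|u\|_2+\|w\|_2$ is bounded. Then $z$ is bounded, by \eqref{heat} with $k=\frac34$. Finally, \eqref{aeq} shows that Lemma \ref{Lmax} applies to $g=a_i$, with $q=C(1+u+w)$ and a fixed small radius.
\end{proof}

\begin{lemma}\label{Lgrad}
Suppose that $u,w,z$ are bounded in $\Omega\times(0,\Tm)$. In case (II), suppose also that $\inf_{\Omega\times[2,\infty)}u>0$. Then $\nabla a_1,\nabla a_2,\nabla z$ are bounded, and $\|v(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\gamma t}$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
There is $\gamma>0$ such that $v\le Ce^{-2\gamma t}$ and $\exp\int_s^t(\mu_v-h)\le Ce^{-2\gamma(t-s)}$ for $s<t$; in case (I) this is trivial. Fix $t_0\in(0,\Tm)$. From
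\[
\nabla v_t=\Big(\mu_v(1-2v)-h-v\sum_i\alpha_i\chi_iu_i\Big)\nabla v-v\sum_i\alpha_im_i\nabla a_i
\]
we obtain, for $t\ge t_0$,
\begin{equation}\label{gradv}
|\nabla v(\cdot,t)|\le Ce^{-2\gamma t}\Big(1+\sum_i\int_{t_0}^t|\nabla a_i|\,ds\Big).
\end{equation}
Since $a_i$ is bounded and $\partial_\nu a_i=0$, elliptic regularity and the Gagliardo--Nirenberg inequality give $\|\nabla a_i\|_4^4+\|\nabla a_i\|_6^2\le C\|\Delta a_i\|_2^2$. Testing \eqref{aeq2} with $-\Delta a_i$ therefore yields
\[
\frac d{dt}\|\nabla a_i\|_2^2+c\|\Delta a_i\|_2^2\le C\|\nabla v\|_4^4+C.
\]
By \eqref{gradv}, the function $X(t)=\sum_i\int_{t_0}^t\|\Delta a_i\|_2^2$ thus satisfies
\[
X(t)\le C(1+t)+C\int_{t_0}^ts^3e^{-8\gamma s}X(s)\,ds.
\]
Gronwall's lemma gives $X(t)\le C(1+t)$, and then \eqref{gradv} gives $\|\nabla v(t)\|_6\le C$.

Now use the Duhamel formula for \eqref{aeq2} with the operator $D_i\Delta-K$. By \eqref{heat}, the quantity $S(t)=\sup_{[t_0,t]}\|\nabla a_i\|_\infty$ satisfies
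\[
S(t)\le C(K)+CS(t)\int_0^\infty(1+s^{-3/4})e^{-Ks}ds.
\]
For large $K$ this bounds $S$. The estimate for $v$ follows from \eqref{gradv}, and that for $\nabla z$ from \eqref{heat}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} If $\Tm<\infty$, Lemmas \ref{Lv}--\ref{Lgrad} bound $(a_1,a_2,v,z)$ in $W^{1,\infty}(\Omega)^4$ up to $\Tm$. This contradicts Lemma \ref{Lloc}. \qed

\begin{remark}
Case (I) never uses $\delta_w>0$, and if $u_0\equiv0$ one simply omits the index $i=1$. The same proof therefore gives global classical solutions, for arbitrary nonnegative data in $C^{2+\vartheta}(\bO)$, of the no-flux problem for the angiogenesis system $w_t=\Delta w-\nabla\cdot(w\nabla v)$, $v_t=-wv$ of \cite{CPZ} in three dimensions.
\end{remark}

\section{Boundedness and large time behavior}

In this section $\mu_v=0$ and $\rho_u>0$, so that we are in case (II) by Theorem \ref{T1}. We first show that the uninfected cells persist for every $\beta$.

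\begin{lemma}\label{Llower}
We have $\inf_{\Omega\times[2,\infty)}u>0$.
\end{lemma}

\begin{proof}
Let $k\in(0,\frac12]$ and $g=\big(\log(ke^{-\chi_1V}/a_1)\big)_+$. Where $g>0$ we have $u\le k$. Since $v_t\le0$, the computation that led to \eqref{geq} now gives
\begin{equation}\label{geq2}
m_1g_t\le D_1\nabla\cdot(m_1\nabla g)-D_1m_1|\nabla g|^2-\tfrac{\mu_u}2\mathbf 1_{\{g>0\}}+c_1z,
\end{equation}
with $c_1=\rho_ue^{\chi_1V}$ independent of $k$. Put $G=\io m_1g$ and $\sigma(t)=|\{g(\cdot,t)=0\}|$. Note that $\partial_tm_1\le0$ and $\io u(1-u)\le k|\Omega|+\sigma$. By \eqref{mass}, there is thus $K>0$, independent of $k$, such that
\[
(G+K\mathcal N)'\le-D_1\io|\nabla g|^2-\tfrac{\mu_u}2(|\Omega|-\sigma)+K\mu_u(k|\Omega|+\sigma).
\]
Fix $k$ with $Kk\le\frac14$. Then there is $\sigma_0>0$ such that the right side is negative whenever $\sigma\le\sigma_0$. If $\sigma>\sigma_0$, it is at most $C-cG^2$ by Poincar\'e's inequality. So $(G+K\mathcal N)'\le0$ whenever $G$ is large. As $\mathcal N$ is bounded, $G$ is bounded on $[1,\infty)$. Lemma \ref{Lmax}, applied to \eqref{geq2}, now bounds $g$ for $t\ge2$.
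\end{proof}

\begin{lemma}\label{Lunif}
The functions $u,w,z$ are bounded in $\Omega\times(0,\infty)$, and $\|v(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\gamma t}$ for some $\gamma\in(0,\mu_u)$.
\end{lemma}

\begin{proof}
Lemma \ref{Llower} gives $v\le Ce^{-ct}$. Fix $t_1$ with $\|v(t_1)\|_\infty\le\varepsilon_0$. Since $\mu_v=0$, every $t_2>t_1$ is admissible in Section 3. Lemma \ref{LMorrey}(a) with $r=r_0$, together with \eqref{glob} and \eqref{p1}, gives
\[
\int_{\Omega_s(y)}|\nabla v(\cdot,t_2)|^2\le Cs^3+Ce^{-ct_2}(1+t_2)s^{1+\lambda}.
\]
Hence \eqref{vMorrey} holds, and Lemmas \ref{Lbdd} and \ref{Lgrad} apply.
\end{proof}

We measure the infection by $Y(t)=\io(\beta w+\delta_wz)$. This function is positive and bounded, and
\begin{equation}\label{Yeq}
Y'=\io(\omega u-\delta_w\delta_z)z,\qquad \omega:=\beta\rho_w-\delta_w\rho_z.
\end{equation}
In particular $|Y'|\le CY$. Note that $\omega-\delta_w\delta_z$ has the sign of $\mathcal R-1$. The next lemma reduces the dynamics to those of $Y$.

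\begin{lemma}\label{LY}
Let $\widetilde Y(t)=\int_2^te^{-\mu_u(t-s)}Y(s)\,ds$. Then, in $\Omega$,
\begin{align}
cY(t)\le z(\cdot,t)\le w(\cdot,t)+z(\cdot,t)&\le CY(t)&&\hbox{for }t\ge2,\label{zY}\\
cY(t)-Ce^{-\gamma t}\le1-u(\cdot,t)&\le C\widetilde Y(t)+Ce^{-\gamma t}&&\hbox{for }t\ge3.\label{uY}
\end{align}
\end{lemma}

\begin{proof}
We have $z_t\ge D_z\Delta z-Cz+\beta w$ and $\frac d{dt}\io w\ge-\delta_w\io w$. The kernel of $e^{sD_z\Delta}$ has a positive lower bound for $s\in[\frac12,1]$. The Duhamel formula on $[t-1,t]$ therefore gives $z(\cdot,t)\ge cY(t-1)\ge cY(t)$.

For the upper bound, note that $(w,z)$ solves a linear system whose coefficients $u$ and $\nabla v$ are bounded, and that $\|w\|_1+\|z\|_1\le CY(t)$ on $[t-1,t]$. Apply the Duhamel formula and \eqref{heat} four times, over time steps of length $\frac14$, along the exponents $1,\frac43,2,4,\infty$. The worst singularity is $s^{-7/8}$, which is integrable, and \eqref{zY} follows.

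Let $a^+(t)$ and $a^-(t)$ be the maximum and the minimum of $a_1(\cdot,t)$. For $t\ge2$ they are locally Lipschitz and lie between two positive constants. At an extremum of $a_1(\cdot,t)$, the gradient vanishes and $\Delta a_1$ has the usual sign; on $\partial\Omega$ this is due to the Neumann condition. In \eqref{aeq2} we have
\[
G_1=a_1\big(\mu_u(1-u)-\rho_uz+\chi_1hv\big)=a_1\big(\mu_u(1-a_1)-\rho_uz+O(e^{-\gamma t})\big).
\]
By \eqref{zY}, the functions $p^\pm=1/a^\pm-1$ thus satisfy, for almost every $t\ge2$,
\[
(p^+)'\ge-\mu_up^++cY-Ce^{-\gamma t},\qquad (p^-)'\le-\mu_up^-+CY+Ce^{-\gamma t}.
\]
Integration gives $p^+\ge c\widetilde Y-Ce^{-\gamma t}$ and $p^-\le C\widetilde Y+Ce^{-\gamma t}$. Since $|u-a_1|\le Ce^{-\gamma t}$, and $\widetilde Y\ge cY$ for $t\ge3$, we obtain \eqref{uY}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} The first assertions are Lemmas \ref{Llower} and \ref{Lunif}. By continuity and positivity, it suffices to prove (i)--(iii) for large $t$.

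(i) Let $\omega<\delta_w\delta_z$. By \eqref{uY}, $0\le u\le1+Ce^{-\gamma t}$, so $\omega u-\delta_w\delta_z\le-c$ for large $t$. Then \eqref{Yeq} and \eqref{zY} give $Y'\le-cY$. Hence $Y$ and $\widetilde Y$ decay exponentially, and so does $\mathcal D$ by Lemma \ref{LY}.

(ii) Let $\omega=\delta_w\delta_z$. Then $Y'=-\omega\io(1-u)z$, and Lemma \ref{LY} gives
\begin{equation}\label{crit}
-C(\widetilde Y+e^{-\gamma t})Y\le Y'\le-cY^2+Ce^{-\gamma t}Y.
\end{equation}
The upper estimate reads $(1/Y)'\ge c-Ce^{-\gamma t}/Y$, whence $Y\le C/t$. Therefore $\widetilde Y\le C/t$ and $\mathcal D\le C/t$.

It follows from \eqref{crit} that $Y'/Y\to0$, so $Y(s)\le Ce^{\gamma(t-s)}Y(t)$ for $2\le s\le t$. As $\gamma<\mu_u$, this implies $\widetilde Y+e^{-\gamma t}\le CY$. The lower estimate in \eqref{crit} becomes $Y'\ge-CY^2$, and thus $\mathcal D\ge cY\ge c/t$.

(iii) Let $\omega>\delta_w\delta_z$. Writing $Y'=(\omega-\delta_w\delta_z)\io z-\omega\io(1-u)z$, we get from Lemma \ref{LY} that
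\[
(\log Y)'\ge c_1-c_2\widetilde Y-c_2e^{-\gamma t}.
\]
Since $\widetilde Y'=Y-\mu_u\widetilde Y$, the function $Z=\log Y-\frac{c_2}{\mu_u}\widetilde Y$ satisfies $Z'\ge\frac{c_1}2-\frac{c_2}{\mu_u}Y$ for large $t$. Because $\widetilde Y$ is bounded, $Y\le Ce^Z$, and so $Z'\ge\frac{c_1}2-Ce^Z$. Hence $Z$ is bounded below, and $z\ge cY\ge c$.

Finally, $\mathcal R>1$ implies $\rho_w>0$, so that $\rho_wuz\ge c$ for $t\ge2$. By \eqref{aeq}, $m_2\partial_ta_2\ge D_2\nabla\cdot(m_2\nabla a_2)-Ca_2+c$. Comparison with a small constant gives the lower bound for $w$. \qed

\end{document}
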